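\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TMRC}{Tropical Maximal Rank Conjecture}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}
\title[The tropical maximal rank conjecture]{The tropical maximal rank conjecture for cubics, and its failure in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the tropical maximal rank conjecture of Jensen and Payne, for chains of loops with admissible edge lengths, in every degree $m\geq 4$. For $m=3$, we prove the conjecture in an asymptotically optimal range, on both the injective and the surjective side.
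\end{abstract}

\maketitle

\section{Introduction}

The maximal rank conjecture asserts that, for a general curve $X\subset\mathbb{P}^r$ of genus $g$ and degree $d$, every multiplication map
\[
\mu_m\colon \operatorname{Sym}^m H^0(X,\mathcal{O}_X(1))\to H^0(X,\mathcal{O}_X(m))
\]
is injective or surjective. Larson proved it over $\mathbb{C}$ \cite{Lar}. Before that, Jensen and Payne had proposed a combinatorial strengthening, which concerns piecewise linear functions $\psi_I$ on a chain of loops, indexed by the monomials $I$ of degree $m$ in $x_0,\ldots,x_r$. Write
\[
s=g-d+r,\qquad \rho=g-(r+1)s,\qquad N=\binom{r+m}{m},\qquad \chi=md-g+1.
\]

\begin{TMRC}[\cite{JP16,JP17}]
Let $r\geq3$, $s\geq1$ and $\rho\geq0$. On some chain of $g$ loops with generic edge lengths, some vertex avoiding divisor class of rank $r$ and degree $d$ admits $\min\{N,\chi\}$ tropically independent functions $\psi_I$.
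\end{TMRC}

Both papers assume throughout that the edge lengths are \emph{admissible}, and we read ``generic'' in this sense; see Section~\ref{Sec:Chain}. Each case of the conjecture implies the same case of the classical one, in every characteristic \cite[Proposition~4.7]{JP16}. The conjecture holds for $m=2$ \cite{JP16}. For $m=3$, the main theorem of \cite{JP17} establishes it when $s\geq r^2/4$, and when $\rho=0$ and $s\leq r-1$.

Our first result is that the conjecture is false in all higher degrees.

\begin{theorem}\label{thm:false}
Let $r\geq3$ and $m\geq4$, with $(r,m)\neq(3,4)$. Then the tropical maximal rank conjecture fails for $(g,r,g+r-1,m)$, for some $g$.

More precisely, let $\mu=m-3$ if $r\geq4$, and $\mu=m-4$ if $r=3$. If $s=1$, $g\geq\max\{10,r+1\}$ and $-1\leq N-\chi<2\mu$, then no vertex avoiding class on any admissible chain of loops admits $\min\{N,\chi\}$ tropically independent functions $\psi_I$.
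\end{theorem}

For example, the conjecture fails for $(g,r,d,m)=(19,4,22,4)$, where $N=\chi=70$. Cubics are thus the only degree left to decide. Here $N=r^3/6+O(r^2)$, and we prove the conjecture outside a window of lower order.

\begin{theorem}\label{thm:cubics}
There is an absolute constant $C$ such that the tropical maximal rank conjecture holds for $(g,r,d,3)$ whenever $|N-\chi|\geq Cr^2$.
\end{theorem}

For $m=3$ we have
\begin{equation}\label{eq:chi}
\chi=2g+3r-3s+1=(2r-1)s+2\rho+3r+1 .
\end{equation}
When $\rho=0$, the injective range $N\leq\chi$ therefore meets the surjective range $N\geq\chi$ at $s=r^2/12+O(r)$. The bounds $s\geq r^2/4$ and $s\leq r-1$ of \cite{JP17} can both be moved to this threshold, up to lower order terms.

\begin{corollary}
There is a constant $C'$ such that the tropical maximal rank conjecture holds for $m=3$ if $s\geq r^2/12+C'r$, or if $\rho=0$ and $s\leq r^2/12-C'r$. In these cases, and in all cases of Theorem~\ref{thm:cubics}, the map $\mu_3$ has maximal rank for a general curve in every characteristic.
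\end{corollary}

In characteristic zero, the statement about $\mu_3$ is part of Larson's theorem. The closest characteristic free work that we know, besides \cite{JP17}, is that of Liu, Osserman, Teixidor i Bigas and Zhang \cite{LOTZ}. For cubics, they treat ranges of cases with $r\leq5$, with $g$ exponentially large in $r$, and with $s\leq2$ and $\rho=O(r)$.

We do not settle the window $|N-\chi|<Cr^2$ or the pair $(r,m)=(3,4)$. We do not optimize $C$, so Theorem~\ref{thm:cubics} does not replace the results of \cite{JP17} for small $r$. Theorem~\ref{thm:false} uses the long bridges of an admissible chain, and says nothing about other metric graphs.

Several ideas come from earlier work. Certificates of independence, and their construction from left to right on widely separated scales, are due to Farkas, Jensen and Payne \cite{FJP}; a related iterative criterion is used in \cite{LOTZ}. Lemma~\ref{lem:dom} is a variant of the permissibility lemma \cite[Lemma~6.2]{JP16}, and sorting cubic monomials by their middle variable goes back to \cite{JP17}. The comparison between degrees $m$ and $m-1$ in Lemma~\ref{lem:horace} is a tropical counterpart of the m\'ethode d'Horace \cite{Hir}.

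Section~\ref{Sec:Chain} fixes notation. Section~\ref{Sec:Count} gives upper bounds for independent sets, which we use in Section~\ref{Sec:False} to prove Theorem~\ref{thm:false}. Sections~\ref{Sec:Induct} and~\ref{Sec:Rect} develop inductive constructions of independent sets of cubics, and Section~\ref{Sec:Cubics} assembles them to prove Theorem~\ref{thm:cubics}.

\section{Monomials on the chain of loops}\label{Sec:Chain}

The $k$th loop of the chain $\Gamma$ has vertices $v_k$ and $w_k$, joined by a top edge of length $\ell_k$ and a bottom edge of length $m_k$. For $0\leq k\leq g$, the bridge $\beta_k$ runs from $w_k$ to $v_{k+1}$, and has length $n_k$ and midpoint $u_k$. The lengths are \emph{admissible} if
\[
4gm_k<\ell_k\quad\text{and}\quad 2m\ell_k<\min\{n_{k-1},n_k\},
\]
and the $m_k$ satisfy no nontrivial integer relation with coefficients of absolute value at most $g+1$; see \cite[Definition~4.1]{JP16} and the remark following it. A further condition on blocks of loops is added in \cite{JP17} for the proofs there, and is modified in its last section. We do not impose it. In particular, Theorem~\ref{thm:false} also covers the chains that satisfy it.

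We recall the following from \cite{CDPR,CJP} and \cite[Section~4]{JP16}. The classes of rank $r$ and degree $d$ form a union of $\rho$-dimensional tori, in which the vertex avoiding classes are dense. The tori are indexed by standard tableaux with $s$ rows, columns $0,\ldots,r$, and distinct entries in $\{1,\ldots,g\}$. We record a tableau as a \emph{word}, whose $k$th letter is $x_i$ if $k$ is in column $i$, and is a star $*$ if $k$ does not occur. A vertex avoiding class $[D]$ has distinguished effective representatives $D_i=D+\ddiv\psi_i$. The divisor $D_i$ consists of $iw_0+(r-i)v_{g+1}$ and one point on each loop not in column $i$, which we call the \emph{chip} of $x_i$. For a monomial $I=\prod x_i^{a_i}$ we put $\psi_I=\sum a_i\psi_i$.

Changing $D$ within its class adds the same function to every $\psi_i$, and does not affect independence. We take $D$ to be $rw_0-sv_{g+1}$ plus one point on each loop. The slope of $\psi_i$ on $\beta_k$ is then
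\[
q_k(i)=r-i+\#\{\text{entries}\leq k\text{ in column }i\}.
\]
We write $\sigma_k(I)$ for the slope of $\psi_I$ on $\beta_k$.

Fix a loop, say the $k$th, and put $q_i=q_{k-1}(i)$. Since $D_i\sim D_j$, the chips of $x_i$ and $x_j$ are $(q_i-q_j)m_k$ apart. So there is a coordinate $\xi$, equal to arc length divided by $m_k$, in which the chip of $x_i$ is at $q_i$, the vertex $w_k$ is at some $\eta$, and $v_k$ is at $\eta+1$. Here we cut the loop open at a point $\infty$ of the top edge, away from the chips. If the loop is in column $i$, then $\eta=q_i$. If its letter is a star, then $\eta$ is free; these $\rho$ parameters are the coordinates on the torus. Comparing divisors gives
\begin{equation}\label{eq:loop}
\psi_i(\xi)=m_k\bigl(\min\{\xi,q_i\}-q_i\kappa(\xi)\bigr),\qquad \kappa(\xi)=\min\{\max\{\xi-\eta,0\},1\},
\end{equation}
up to a constant and a function independent of $i$. As $q_0-q_r\leq g$, any difference $\psi_I-\psi_J$ varies on the loop by at most
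\[
\Lambda_k=mg\,m_k<\tfrac18\min\{n_{k-1},n_k\}.
\]

By \cite[Theorem~1.6]{FJP}, a finite set of piecewise linear functions is tropically independent if and only if constants can be added to them so that each is the unique minimum somewhere. We call such a choice a \emph{certificate}, absorb the constants into the $\psi_I$, and write $\theta=\min\psi_I$. We say that $I$ \emph{appears} at a point if $\psi_I=\theta$ there.

Certificates persist under small changes of the constants, the edge lengths and the parameters $\eta$. Hence, when constructing them, we may ignore the conditions on integer relations and on avoiding vertices. We may also assume that a certificate is \emph{generic}: the minimum is tied at only finitely many points, none of which is a vertex, a midpoint $u_k$, a chip or a point of $D$, and at each of them two functions cross. We write $\sigma_k$ for the slope of $\theta$ at $u_k$.

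\section{Counting regions}\label{Sec:Count}

In this section and the next, $s=1$.

\begin{lemma}\label{lem:dom}
Suppose $\sigma_k(I)>\sigma_k(J)$, and $\psi_I\geq\psi_J$ at some point of loop $k$ or of $[w_k,u_k]$. Then $\psi_I>\psi_J$ on $(u_k,v_{k+1}]$ and on loop $k+1$. Moreover, $\psi_I>\psi_{J'}$ on the whole of loop $k+1$, for every $J'$ that appears on that loop.
\end{lemma}

\begin{proof}
Since $n_k/2>\Lambda_k$, the difference $\psi_I-\psi_J$ is nonnegative at $u_k$. It then grows by at least $n_k/2>4\Lambda_{k+1}$, so it exceeds $3\Lambda_{k+1}$ on the next loop. The same bound holds for $\psi_I-\psi_{J'}$ at a point where $J'$ appears, so this difference is positive on the whole loop.
\end{proof}

Applying the lemma and its mirror image to the monomials appearing at $u_k$ and $u_{k-1}$, we find that
\begin{equation}\label{eq:perm}
\sigma_{k-1}(J)\leq\sigma_{k-1}\ \text{ and }\ \sigma_k(J)\geq\sigma_k\quad\text{if $J$ appears on loop $k$.}
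\end{equation}
Say that $I$ \emph{dominates} $J$ if it has strictly larger slope on every bridge. In that case, if $J$ appears to the left of $u_k$, then $I$ can appear only to the left of $v_{k+1}$.

Now consider monomials of some degree $e\geq2$. Call a loop \emph{pure} if it is in column $i$ and $x_i^e$ appears at all of its points.

\begin{lemma}\label{lem:count}
Let $\theta$ be generic. Consider the subchain between two general points on bridges, at which $\theta$ has slopes $\sigma$ and $\sigma'$. If it has $k$ loops, of which $\nu$ are pure, then at most
\[
1+(e-1)k+\sigma-\sigma'+\nu
\]
monomials appear on it. If $\nu=0$ and equality holds, then:
\begin{enumerate}
\item each monomial appears on a connected subset of the subchain;
\item if the monomial appearing at a chip of $x_i$ is divisible by $x_i$, then it is $x_ix_j^{e-1}$, and the loop containing this chip is in column $j$.
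\end{enumerate}
\end{lemma}

\begin{proof}
The effective divisor $\Delta=eD+\ddiv\theta$ has degree $ek+\sigma-\sigma'$ on the subchain. It contains every tie point, and elsewhere it consists of the chips of the monomial that appears there. Remove the tie points one bridge or loop at a time. Each tie point on a bridge adds one component. A loop has either no tie points, or $b\geq2$ of them, which add $b-1$ components. Thus a loop adds at most $\deg(\Delta|_{\text{loop}})-1$ components, unless $\Delta$ misses it, which happens only if it is pure. Just one monomial appears on each component, and the bound follows.

Equality forces distinct components to carry distinct monomials, which gives (1). It also forces every loop on which $\Delta$ has a point other than a tie point to have no tie points and to carry degree one. This gives (2).
\end{proof}

\begin{lemma}\label{lem:raise}
Given a certificate on a subchain and one of its monomials $I_0$, we can raise the constants of the other monomials to obtain a generic certificate with no pure loop, except possibly one on which $I_0$ appears.
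\end{lemma}

\begin{proof}
Among certificates obtained in this way, the sum of the constants is bounded. Choose a generic one for which this sum is within $\frac14\min m_k$ of the supremum. Suppose loop $k$ is pure, with monomial $x_i^e\neq I_0$. By \eqref{eq:loop}, for every $j\neq i$ the function $\psi_j-\psi_i$ is larger by at least $m_k/2$ at $\infty$ than at the middle of the bottom edge. So we can raise the constant of $x_i^e$ by $m_k/3$ and still have a certificate, a contradiction.
\end{proof}

The \emph{weight} of $I$ on $\beta_k$ is $q_k(0)\deg I-\sigma_k(I)$. It depends only on the number $h$ of tableau entries that are at most $k$, and we denote it by $\omega_h(I)$. Weights are additive, and
\[
\omega_h(x_i)=i+1\ \text{ if }1\leq h\leq i,\qquad \omega_h(x_i)=i\ \text{ otherwise.}
\]
Let $\epsilon_k=q_k(0)-r$. This is $1$ if the loop in column $0$ is among the first $k$, and $0$ otherwise.

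\begin{corollary}\label{cor:cap}
Let $\cC$ be a set of monomials of degree $e$, not all powers of variables, that is independent to the left of $v_{k+1}$. If all have weight at most $W$ on $\beta_k$, then $|\cC|\leq 1+(e-1)k+W-e\epsilon_k$.
\end{corollary}

\begin{proof}
Remove all pure loops by Lemma~\ref{lem:raise}. Then apply Lemma~\ref{lem:count}, with $\sigma\leq er$ and $\sigma'\geq e(r+\epsilon_k)-W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:false}}\label{Sec:False}

Let $r$, $m$ and $\mu\geq1$ be as in the theorem. Fix a generic certificate, without pure loops, for a set $\cA$ of monomials of degree $m$. By Lemma~\ref{lem:count}, at most
\begin{equation}\label{eq:tight}
1+(m-1)k+mr-\sigma_k
\end{equation}
monomials appear to the left of $u_k$. Call the certificate \emph{tight on the left} if equality holds for $k=5$. Equality then holds for all $k\leq5$, and statements (1) and (2) of Lemma~\ref{lem:count} apply to the first five loops.

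\begin{proposition}\label{prop:missing}
If the certificate is tight on the left, then $\cA$ omits at least $\mu$ monomials with $\omega_0\leq m$.
\end{proposition}

Assume tightness. Call a monomial \emph{free} if it is not divisible by $x_0$. Call it \emph{heavy} if it is free and different from
\[
X=x_1^m\quad\text{and}\quad X'=x_1^{m-1}x_2,
\]
or if it is $x_0x_i^{m-1}$ with $i\geq2$. Because $m\geq4$, every heavy monomial satisfies
\begin{equation}\label{eq:heavy}
\omega_1\geq2m+1,\qquad\omega_2\geq m+3,\qquad\omega_h\geq m+2\ \text{ for all }h.
\end{equation}
In particular, $X$ dominates $X'$ and all heavy monomials. Call a loop \emph{plain} if it is not in column $0$ or $1$. On a plain loop among the first five, the monomial at the chip of $x_0$ is free or heavy, by Lemma~\ref{lem:count}(2).

The key point is that a tight certificate must use free monomials quickly.

\begin{lemma}\label{lem:horace}
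Suppose loop $j\leq5$ is plain, and no heavy monomial appears to the left of $u_j$. Then at least $j-\epsilon_j$ free monomials appear to the left of $u_j$.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of monomials divisible by $x_0$ that appear to the left of $u_j$. By Lemma~\ref{lem:count}(2), the monomial at the chip of $x_1$ on loop $j$ is neither $X$ nor $X'$. It is not heavy, so it lies in $\cC$.

If some member of $\cC$ appears on $(w_j,u_j]$, let $I_0$ be the last one, and let $z$ be a general point of this interval at which it appears. Otherwise, let $I_0$ be the member of $\cC$ that is smallest at $w_j$, and let $z$ lie just to the right of $w_j$. In both cases $\sigma_j(I_0)\geq\sigma_j$. In the first case this is concavity of $\theta$ on the bridge. In the second, $\psi_{I_0}(w_j)\leq\theta(w_j)+\Lambda_j$, so a smaller slope would put $\psi_{I_0}$ below $\theta$ at $u_j$.

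Our constants give a certificate for $\cC$ to the left of $z$, in which $I_0$ appears at $z$. Divide all members of $\cC$ by $x_0$, and apply Lemmas~\ref{lem:raise} and~\ref{lem:count} in degree $m-1$. We obtain
\[
|\cC|\leq1+(m-2)j+mr+\epsilon_j-\sigma_j(I_0)+\nu,
\]
where $\nu\leq1$. If $\nu=1$, then $I_0$ is $x_0^m$ or $x_0x_1^{m-1}$, because it is not heavy. It then dominates the free monomial at the chip of $x_0$ on loop $j$, so $\sigma_j(I_0)>\sigma_j$ by \eqref{eq:perm}. In every case, therefore, $|\cC|\leq1+(m-2)j+mr+\epsilon_j-\sigma_j$. Subtracting this from \eqref{eq:tight} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:missing}]
In this proof we omit the power of $x_0$ that brings a monomial to degree $m$. Let
\[
\cB_0=\{x_1^a: a\leq m-2\}\cup\{x_1^ax_2: a\leq m-3\}\cup\{x_1^ax_3: a\leq m-4\}.
\]
Let $\cE=\{x_1^ax_4:a\leq m-4\}$ if $r\geq4$, and $\cE=\{x_1^ax_2^2:a\leq m-5\}$ if $r=3$. Then $|\cB_0|=3m-6$ and $|\cE|=\mu$. The word of the tableau begins in one of four ways, and we choose $k$ and a set $\cB$ accordingly.
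\[
\begin{array}{l|c|l|c|c|c}
\text{word}&k&\cB&|\cB|&W&\text{bound}\\ \hline
{*}&1&\cB_0&3m-6&m-1&2m-3\\
x_0{*}&2&\cB_0\cup\cE&3m-6+\mu&2m-3&3m-6\\
x_0x_1{*}&3&\cB_0\cup\cE\cup\{x_1^{m-3}x_3\}&3m-5+\mu&m+1&3m-5\\
x_0x_1x_2&3&\cB_0\cup\{x_1^ax_2^2:a\leq m-4\}&4m-9&m&3m-6
\end{array}
\]
Every member of $\cB$ is divisible by $x_0^2$ and has weight at most $W$ on $\beta_k$. The last column is the bound of Corollary~\ref{cor:cap} with $e=m-2$, and in each row $|\cB|$ exceeds it by at least $\mu$. (At most three members of $\cB/x_0^2$ are powers of variables.) It therefore suffices to show that each $I\in\cA\cap\cB$ appears only to the left of $v_{k+1}$.

Every member of $\cB$ satisfies
\[
\omega_0\leq m,\qquad \omega_1\leq2m-2,\qquad\omega_2\leq m+2,\qquad\omega_h\leq m+1\ \text{ for }h\geq3,
\]
so it dominates all heavy monomials, by \eqref{eq:heavy}. Let loop $c$ be the first plain loop with $c-\epsilon_c\geq3$, and note that $c\leq5$. Only two free monomials are not heavy, so Lemma~\ref{lem:horace} shows that a heavy monomial appears to the left of $u_c$. Hence $I$ appears only to the left of $v_{c+1}$. It remains to exclude the part of the chain from $v_{k+1}$ to $v_{c+1}$.

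\emph{Case 1: the word begins with $x_0x_1$.} Here $k=3$ and $c=4$. By Lemma~\ref{lem:horace} with $j=3$, some $J$ that is heavy or equal to $X'$ appears to the left of $u_3$. We may assume that it appears between $u_2$ and $u_3$. Indeed, if $J$ appears earlier, then $X$ does not appear on loop $3$, and we replace $J$ by the monomial at the chip of $x_0$ on that loop.

We have $\omega_2(J)\geq m+2$, and $\omega_h(J)\geq m+1$ for $h\geq3$. Thus the slope of $I$ is at least that of $J$ on $\beta_2$ and $\beta_4$, and strictly larger on $\beta_3$. By Lemma~\ref{lem:dom}, $\psi_I>\psi_J$ on loop $4$, and hence also on $\beta_4$.

\emph{Case 2: the word begins with ${*}$ or $x_0{*}$.} By Lemma~\ref{lem:count}(2), a free monomial $J$ appears on loop $k$, and $\omega_0(J)\geq m$ and $\omega_1(J)\geq2m$. Let loop $b\geq3$ be the one in column $1$. The slope of $I$ is strictly larger than that of $J$ on $\beta_k,\ldots,\beta_{b-1}$, so $I$ does not appear from $v_{k+1}$ through loop $b$. This finishes the proof if $b>c$. Otherwise $c=b+1$.

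We claim that some $J'\neq X$ with $\omega_1(J')\geq2m$ appears on loop $b$. The monomial $x_0x_1^{m-1}$ dominates $J$, so it does not appear on this loop. The monomial at the chip of $x_0$ is therefore free, and the claim holds unless it is $X$. In that event $J=X$, by domination, and $X$ appears at $u_{b-1}$, by Lemma~\ref{lem:count}(1). Loop $b$ is not pure, so some $J'\neq X$ appears on it, and \eqref{eq:perm} gives $\omega_1(J')\geq\omega_1(X)=2m$. This proves the claim.

If $x_1$ and $x_2$ have exponents $a_1$ and $a_2$ in $J'$, then $\omega_2=\omega_1-a_1$ and $\omega_3=\omega_2-a_2$. Considering $a_1=m-1$ and $a_1\leq m-2$ separately, we get $\omega_2(J')\geq m+2$ and $\omega_3(J')\geq m+1$. In the present case, $\omega_2(I)$ and $\omega_3(I)$ are at most $m+1$. Now Lemma~\ref{lem:dom} gives $\psi_I>\psi_{J'}$ on loop $b$, and then on loop $c$. The inequality persists along $\beta_c$, where the slope of $I$ is at least that of $J'$. Since the bridge $\beta_b$ is also excluded, because $\psi_I-\psi_{J'}$ increases along it, the proof is complete.
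\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Suppose $\cA$ is independent of size $\min\{N,\chi\}$. By Lemma~\ref{lem:raise}, it has a generic certificate without pure loops. Reflecting the chain exchanges $x_i$ and $x_{r-i}$, and gives a notion of tightness on the right.

Cut $\Gamma$ at $u_5$ and $u_{g-5}$, and apply Lemma~\ref{lem:count} to the three pieces. The slope of $\theta$ is at most $mr$ at the left end and at least $m$ at the right end. The three resulting bounds add up to $\chi+2$, and the monomials at the two cut points are counted twice.

If $N=\chi-1$, then at least one end is tight. By Proposition~\ref{prop:missing}, $\cA$ omits a monomial, contradicting $|\cA|=N$. If $N\geq\chi$, then both ends are tight. So $\cA$ omits $\mu$ monomials with $\omega_0\leq m$ and $\mu$ with $\omega_0\geq mr-m$, which contradicts $N-\chi<2\mu$.

It remains to find $g$. We have $\chi=(m-1)g+m(r-1)+1$. The largest $g$ with $N-\chi\geq-1$ is at least $\max\{10,r+1\}$, since $N\geq m(r+9)-10$ and $N\geq2mr$. For this $g$ we have $N-\chi\leq m-3$, which is less than $2\mu$ unless $(r,m)=(3,5)$. In that case $g=11$ and $N-\chi=1$.
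\end{proof}

\section{Inductive constructions}\label{Sec:Induct}

From now on $m=3$ and $s$ is arbitrary. We think of the slope $q_k(i)$ as the \emph{position} of the variable $x_i$, so that the slope of a monomial is the sum of its three positions. A letter $x_i$ moves that variable one step up, to a vacant position, and a star moves nothing. The words of tableaux are those that start from $(r,\ldots,1,0)$, move each variable $s$ times, and have $\rho$ stars.

Given starting positions, any word defines functions on a chain, by \eqref{eq:loop}. A set of monomials is \emph{independent along} the word if it has a certificate on such a chain, for some parameters $\eta$, with the ratios $\ell_k/m_k$, $n_{k-1}/\ell_k$ and $n_k/\ell_k$ as large as we wish. This notion is preserved by passing to subsets, by translating all positions, and by \emph{reflection}, which reverses the word and negates the positions. It involves only the variables that occur in the monomials, so we may introduce fictitious variables at vacant positions. We are free to rescale a chain and to lengthen its end bridges.

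\begin{lemma}\label{lem:bridge}
Let $S_1$ be independent along a word $\mathbf w_1$, and let $S_2$ be independent along a word $\mathbf w_2$ that starts where $\mathbf w_1$ ends. If every member of $S_1$ has larger slope at the junction than every member of $S_2$, then $S_1\cup S_2$ is independent along $\mathbf w_1\mathbf w_2$.
\end{lemma}

\begin{proof}
Join the chains by a very long bridge. Add one constant to all members of $S_2$, so that the minima of the two sets cross at the midpoint of this bridge. Then $S_2$ lies above $S_1$ on the first chain, and $S_1$ lies above $S_2$ on the second.
\end{proof}

Either set may be empty, so we can always add idle letters at the ends of a word. Monomials with distinct slopes are independent along the empty word. Any two monomials are independent along any one letter, because their difference is not constant on a loop.

A \emph{couple} is a pair of monomials with positions $(a,b,c)$ and $(a,b+1,c-1)$, where $a<b$ and $b+1<c-1$. A monomial is \emph{inside} the couple if all of its positions lie in $[a+1,c-1]$. Couples with the same slope and the same $b$ are nested.

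\begin{lemma}\label{lem:peel}
Let $S$ be independent along $\mathbf w$. At the start of $\mathbf w$, suppose that $\{I_1,I_2\}$ is a couple as above, of slope $\sigma$, and that each member of $S$ either has smaller slope, or has slope $\sigma$ and is inside the couple. Let $\lambda$ be a star, or a letter that moves a variable to a position at most $a$. Then $S\cup\{I_1,I_2\}$ is independent along $\lambda\mathbf w$.
\end{lemma}

\begin{proof}
Give the new loop $m_k=1$. It has $\eta+1\leq a$, by choice if $\lambda$ is a star. Join it by a long bridge to a tiny copy of the chain for $\mathbf w$. The members of $S$ of slope less than $\sigma$ then lie far above the other functions on the loop. If $I$ has slope $\sigma$ and positions $q,q',q''\geq\eta+1$ after the letter, then \eqref{eq:loop} gives
\[
\psi_I(\xi)-\psi_I(w_k)=-(q-\xi)_+-(q'-\xi)_+-(q''-\xi)_+\qquad(\xi\geq\eta+1),
\]
up to a common function. Let the members of $S$ of slope $\sigma$ be nearly $0$ at $w_k$, and give $I_1=(a,b,c)$ and $I_2$ the values $2/3$ and $1/3$ there. Then $I_1$ is the unique minimum at $\xi=c-1$, and $I_2$ is the unique minimum at $\xi=a+1$. Both lie above $S$ on the tiny chain.
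\end{proof}

For a monomial $I$ with positions $q,q',q''$, let $\Phi_I(\xi)=\frac12(|\xi-q|+|\xi-q'|+|\xi-q''|)$. On a star loop, monomials of a given slope satisfy $\psi_I=-m_k\Phi_I$, up to constants and a common function.

\begin{lemma}\label{lem:cut}
Let $S_1$ and $S_2$ be sets of monomials of slope $\sigma$, independent along $*^{\varrho_1}$ and $*^{\varrho_2}$, and let $b$ be an integer.
\begin{enumerate}
\item If every member of $S_1$ has fewer positions above $b$ than every member of $S_2$, then $S_1\cup S_2$ is independent along $*^{\varrho_1+\varrho_2+1}$.
\item Suppose the middle positions are at most $b$ in $S_1$ and at least $b+1$ in $S_2$. Let $K$ have slope $\sigma$ and three distinct positions, the middle one being $b$ or $b+1$. If there is $\xi_0\in(b,b+1)$ with $\Phi_K(\xi_0)<\Phi_I(\xi_0)$ for all $I\in S_1\cup S_2$, then $S_1\cup S_2\cup\{K\}$ is independent along the same word.
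\end{enumerate}
\end{lemma}

\begin{proof}
Take a loop with $m_k=1$ and $\eta=b$. Attach tiny copies of the chains for $S_1$ and $S_2$, by long bridges, at $v_k$ and $w_k$ respectively. All differences are constant along these bridges. It suffices to choose constants so that the members of $S_1$ are equal at $v_k$ and below all other functions there, and likewise for $S_2$ at $w_k$. We can then perturb by the constants of the two certificates.

On the bottom edge, the slope of $\psi_I$ in $\xi$ is the number of its positions above $b$, up to a common term. After subtracting a common function, $S_1$ decreases from $w_k$ to $v_k$ and $S_2$ increases. For (1), let $S_1$ vanish at $v_k$ and $S_2$ at $w_k$.

In (2), the inequalities $\Phi_I(\xi_0)>\Phi_K(\xi_0)\geq\frac12|\sigma-3\xi_0|$ show that every $I$ has positions on both sides of $\xi_0$. So does $K$. Put $\psi_I=\Phi_I(\xi_0)-\Phi_I$, and add a small positive constant to $\psi_K$. On the bottom edge, all of $S_1$ is $(\xi_0-\xi)/2$, all of $S_2$ is $(\xi-\xi_0)/2$, and $\psi_K$ is slightly above one of these. At $\infty$ the functions $\Phi_I$ agree, so $K$ is the unique minimum there.
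\end{proof}

By (1) and induction, any $t$ monomials of the same slope are independent along $*^{t-1}$.

\begin{lemma}\label{lem:comb}
Let $T$ be a nonempty set of couples of the same slope, whose sets of middle positions $\{b,b+1\}$ take $t$ pairwise disjoint values. For $0\leq\varrho\leq|T|-t$, some $2\varrho+1$ monomials from these couples are independent along $*^\varrho$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and may assume $\varrho\geq1$. If $t=1$, take one monomial from the innermost couple and apply Lemma~\ref{lem:peel} repeatedly. Otherwise, consider the couples for which $W=c-a$ is least, and choose the one with the smallest $b$. If no other couple has this $b$, delete it; this leaves $|T|-t$ unchanged.

In the remaining case we remove this couple, split the others in two, and apply Lemma~\ref{lem:cut}(2). Note that $2\Phi_I(\xi)$ is at least the distance between the extreme positions of $I$ plus the distance from $\xi$ to its middle position. The monomials in the other couples with the same $b$ have extreme positions at least $W+1$ apart.

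If $b$ is not the largest value that occurs, take $K=(a,b+1,c-1)$ and $\xi_0=b+\frac54$. Then $2\Phi_K(\xi_0)=W-\frac34$, while the other couples give at least $W-\frac14$. If $b$ is the largest, then all other couples have $c-a>W$. Take $K=(a,b,c)$ and $\xi_0=b-\frac14$. Then $2\Phi_K(\xi_0)=W+\frac14$, while the other couples give at least $W+\frac34$. By induction, the two sides of $\xi_0$ together accept any number of stars up to $|T|-1-t$.
\end{proof}

\section{Rectangles}\label{Sec:Rect}

Let $Y=\{y_1,\ldots,y_n\}$ and $Z=\{z_1,\ldots,z_{n'}\}$ be two sets of variables, each in consecutive decreasing positions, with $Y$ above $Z$. Between them, let $x$ lie immediately above $x'$. We assume here that there are enough vacant positions for the moves we make. The \emph{rectangle} $R$ is the set of $2nn'$ monomials $y_ixz_k$ and $y_ix'z_k$. Sort it into \emph{slices} $R_0,\ldots,R_{n+n'-1}$, in order of decreasing slope. For $1\leq i\leq n-1$, the couple
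\[
(i,k)=\{y_ix'z_k,\ y_{i+1}xz_k\}
\]
lies in $R_{i+k-1}$. These couples cover all but at most two monomials in each slice. If $n,n'\geq3$, then each of $R_2,\ldots,R_{n+n'-3}$ contains at least two couples.

Suppose we are left with two couples of the same slope $\sigma$, and all monomials of $R$ that will be used later have smaller slope. We can \emph{close} these couples in either of two ways.
\begin{itemize}
\item A \emph{drop} keeps one of the four monomials and uses no letter.
\item A \emph{step} keeps all four and uses the letters $xx'$.
\end{itemize}
Both preserve independence, by Lemma~\ref{lem:bridge}. In a step, the two monomials divisible by $x$ have slope $\sigma+1$ after the first letter, and the other two have slope $\sigma+1$ after the second. Each time, all later monomials have slope at most $\sigma$.

By Lemma~\ref{lem:peel}, a slice with $t\geq2$ couples accepts any number of stars up to $t-2$, each accounting for one couple, followed by a closing. The next lemma uses the letters of $Z$ in place of stars.

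\begin{lemma}\label{lem:sweep}
Let $G\geq0$, $n\geq G+6$ and $n'\geq5$. There is an integer $T$, with $5\leq T\leq n'$, such that the couples in $R_5,\ldots,R_{T+G}$ split into
\begin{itemize}
\item $Gn'$ couples that are kept,
\item $T-4$ pairs of couples to be closed, and
\item fewer than $n$ unused couples, all in $R_{T+G}$,
\end{itemize}
with the following property. For any choice of closings, the monomials kept are independent along the word $z_1^G\cdots z_{n'}^G$, with $xx'$ inserted once for each step. If $G=0$ then $T=5$, and if $n'\geq2G+14$ then $T-4\geq G$.
\end{lemma}

\begin{proof}
When $z_k$ has moved $d_k$ times, let the \emph{depth} of $(i,k)$ be $i+k-1-d_k$. Smaller depth means larger slope. Start with all couples of depth at least $5$, and put $t=5$. As long as there are unread letters, proceed as follows. If exactly two couples of depth $t$ remain, close them and increase $t$. Otherwise, read the next letter and remove one couple, as described below. When no letters are left, close two couples of depth $t$, discard the others of that depth, and put $T=t$.

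We maintain these conditions:
\begin{enumerate}
\item no couple of depth less than $t$ remains, and all of greater depth remain;
\item at least two couples of depth $t$ remain, and they are precisely those of depth $t$ whose second index is below some bound;
\item when a letter $z_k$ is read, $t\leq\max\{5,k\}$.
\end{enumerate}
When a depth $t\leq n'$ is first reached, it has couples with $k=t-2,t-1,t$, since their first indices lie in $[1,G+3]$.

Suppose we read $z_k$, and put $j=t+1-k+d_k$, computed before the move. By (3), $j+1\leq G+5\leq n-1$. There are two cases.

If the couple $(j,k)$ exists and remains, then the move makes it the only remaining couple of depth $t-1$. Remove it. The couple $(j+1,k)$ takes its place at depth $t$.

Otherwise, no remaining couple of depth $t$ has second index at least $k$. This follows from (2) if $j\geq1$. If $j\leq0$, it holds because $z_{k+1},\ldots,z_{n'}$ have not moved. After the move, remove the outermost couple of depth $t$. If $j\geq0$, this is the newly arrived couple $(j+1,k)$.

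Both cases preserve (1) and (2). The number of remaining couples of depth $t$ decreases only when $j<0$, which forces $k\geq t+2$. So $t$ increases only after such a letter, which gives (3) and $T\leq n'$.

Independence follows by reading the procedure backwards. We use Lemma~\ref{lem:bridge} in the first case and for closings. In the second case we use Lemma~\ref{lem:peel}, which applies because $z_k$ is at or below the lowest position of the couple removed.

At the end, depth $T$ is the slice $R_{T+G}$, which gives the stated partition. The slices up to $R_{T+G}$ contain at most $\binom{T+G+1}{2}$ couples. If $G\geq1$ and $T\leq G+3$, it follows that $Gn'\leq2G^2+7G+6$, so $n'\leq2G+13$.
\end{proof}

We call this a \emph{sweep} of $Z$. Its reflection is a sweep of $Y$, which moves each $y_i$ by $G$ steps and uses slices ending with $R_{n+n'-6}$. Consecutive groups of slices can be joined by Lemma~\ref{lem:bridge} whenever $Y$, $Z$ and $\{x,x'\}$ each occupy consecutive positions.

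\section{Proof of Theorem~\ref{thm:cubics}}\label{Sec:Cubics}

All implied constants in this section are absolute and independent of $C$. We move the variables across a gap of some width $h$, starting with $x_0$. At \emph{junction} $j$, the variables $x_0,\ldots,x_{j-1}$ have moved $h$ more times than the others. After a translation, $x_i$ is then at $h-i$ for $i<j$, and at $-i$ for $i\geq j$.

A \emph{pencil block} is the part of the word from junction $j$ to junction $j+2$. It moves $x=x_j$ and $x'=x_{j+1}$ across the gap, and may also move every variable a further $G_j$ steps. Its rectangle has $Y=\{x_0,\ldots,x_{j-1}\}$ and $Z=\{x_{j+2},\ldots,x_r\}$, so $n=j$ and $n+n'=r-1$. Summing over even $j$, with or without a bounded number of terms at either end, gives
\begin{equation}\label{eq:sum}
\sum nn'=r^3/12+O(r^2)=N/2+O(r^2).
\end{equation}

\subsection{The injective range}
Suppose $\chi\geq N+Cr^2$. We must show that all $N$ monomials are independent. Idle letters are harmless here. We treat $s\leq C_1r$ and $s>C_1r$ separately, for a constant $C_1$ chosen below.

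\emph{Small $s$.} By \eqref{eq:chi}, it suffices to show that all monomials are independent along $N/2+O(r^2)$ stars, at the positions $0,\ldots,r$. Using Lemmas~\ref{lem:bridge} and~\ref{lem:cut}(1), split them into $O(r^2)$ pieces, each with a fixed slope and with middle position in a fixed set $\{b,b+1\}$, for $b$ even. Add a fictitious variable at $r+1$. Then a piece, enlarged by at most one monomial, consists of nested couples and at most ten other monomials, which are inside all of the couples. These ten need at most nine stars. By Lemma~\ref{lem:peel}, each couple needs one more, and the bound follows.

\emph{Large $s$.} We first show that there is a constant $C_0$ with the following property. If $G(n+n')+\varrho\geq nn'$, with $G,\varrho\geq0$, then the whole rectangle is independent along a word with $\varrho$ stars and at most $n+n'$ steps, in which each variable of $Y\cup Z$ moves $G'=G+C_0$ times.

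Suppose first that $G'>n$. Add fictitious variables $y_0$ and $y_{n+1}$, and use the word $z_1^{n+1}\cdots z_{n'}^{n+1}$. The $(i+1)$st move of $z_k$ brings the couple $(i,k)$ to depth $k-2$, while all later couples have depth at least $k-1$. So Lemma~\ref{lem:bridge} applies. The case $G'>n'$ is the reflection of this one.

Now suppose $5\leq G'\leq\min\{n,n'\}$. Extend $Y$ by five fictitious variables above and one below. Every monomial of $R$ then lies in a couple, in a slice of index at least $5$. Sweep $Z$ by $G'$, closing always with a step. This covers an initial set of complete slices, containing at least $2G'n'-O(n+n')$ monomials of $R$. A sweep of $Y$ likewise covers a final set of slices with at least $2G'n-O(n+n')$ monomials. If the two sets overlap, we shrink one of them. Any slice in between, with $t$ monomials, needs at most $t/2+1$ stars by Lemma~\ref{lem:peel}. For large $C_0$, these add up to at most $\varrho$. This proves the property.

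Take $h$ to be a large constant multiple of $4r$, and use pencil blocks for $j=0,2,4,\ldots$. Assign to block $j$ the monomials whose middle variable is $x$ or $x'$. If $r$ is even, the monomials $x_ix_r^2$ are left over; they have distinct slopes and are placed last. Lemma~\ref{lem:bridge} applies at each junction, because the earlier monomials have at least two factors above the gap and the later ones have at most one.

Within a block, first move $x$ and $x'$ up by $h/4$. With $P=\{x,x'\}$, the monomials of the block form four sets
\[
YP^2,\qquad R,\qquad P^3,\qquad P^2Z,
\]
whose slopes are $3h/2$, $5h/4$, $3h/4$ and $h/2$, up to $O(r)$ and a common translation. They remain separated while each variable moves $O(r)$ times, so we may treat them in turn. The first and last are independent along $x^r(x')^r$, since their slopes are distinct after $x^r$. The third has distinct slopes. For $R$ we use the property just proved, with parameters $G\leq r$ and $\varrho$ that depend on $j$. Idle letters then take us to the next junction.

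In total, each variable moves at most $C_1r+\sum G$ times, which defines $C_1$. Choose the integers $G\leq\lceil nn'/(r-1)\rceil$ with the largest possible sum not exceeding $s-C_1r$. If all are maximal, no stars are needed. Otherwise $s=O(r^2)$, and by \eqref{eq:sum} we need at most $N/2-(r-1)s+O(r^2)$ stars. For large $C$ this is at most $\rho$, by \eqref{eq:chi}.

\subsection{The surjective range}
Suppose $N\geq\chi+Cr^2$, so that $r$ is large. We may now discard monomials, but we must reach exactly $\chi$. Put $h=\min\{s,r-5\}$ and $a_j=\min\{j,h+1\}$, and define thresholds
\[
\tau_0=0,\qquad\tau_j=h-3j+a_j\quad(1\leq j\leq r),\qquad\tau_{r+1}=3h-3r-1 .
\]
The first $20$ variables, and the last $20$ or $21$, cross the gap singly, with $G_j=0$ and no stars. The others form pencil blocks. For the block from junction $j$ to junction $j'$, we construct a set that is independent along its word and has the following properties.
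\begin{enumerate}
\item[(a)] Its slopes are at most $\tau_j$ at junction $j$, and greater than $\tau_{j'}$ at junction $j'$.
\item[(b)] Its size is twice the number of letters, plus $\tau_j-\tau_{j'}-3G_j$.
\end{enumerate}
From one junction to the next, slopes do not decrease, while $\tau_1>\cdots>\tau_r$. So (a) allows us to join the blocks by Lemma~\ref{lem:bridge}. If $\sum G_j=s-h$ and there are $\rho$ stars in all, then by (b) the union has size $2g+3r+1-3s=\chi$.

\emph{Single variables.} For $j=0$, take $x_0^2x_k$ with $0\leq k\leq h+1$. For $j=r$, take $x_ix_r^2$ with $r-h-1\leq i\leq r$. In both cases the slopes are distinct, and (a) and (b) hold.

For $0<j<r$, translate so that $x=x_j$ moves from $0$ to $h$. Put $a=a_j$ and $a'=h+2-a_{j+1}$, so that the thresholds become $h+a$ and $2h-1-a'$. Take
\begin{itemize}
\item $yx^2$, for $y$ at the positions $h+1,\ldots,h+a$;
\item one monomial $yxz$, with $y$ above the gap and $z$ below it, for each value in $[a-1,a+h-1]$ of the sum of the positions of $y$ and $z$;
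\item $x^2z$, for $z$ at the positions $-1,\ldots,-a'$.
\end{itemize}
These exist because $h\leq r-2$. Their slopes are distinct when $x$ is at $a-1$. Property (a) follows from $a+a'\geq h+1$, and the size is $a+a'+h+1$, as (b) requires.

In a pencil block, translate so that $x'$ starts at $0$. Then $z_k$ is at $-k$, the variable $y_n$ is at $h+2$, and $R_\delta$ has slope $h+n+1-\delta$. The thresholds become $h+a_j+3$ and $h+a_{j+2}-3$.

\emph{Pencil blocks for $s\leq r-5$.} Here $h=s$ and $G_j=0$. First, at junction $j$, we treat each of the slopes $\tau_j,\ldots,\tau_{j+2}+1$ in turn. For each we take $2\varrho+1$ monomials along $\varrho$ stars, by Lemma~\ref{lem:comb}, using the couples whose middle variables form one of our pencil blocks. For $\varrho=0$, a monomial of the form $x_{j-a_j}x_jx_k$ is always available. Next, we treat the $h$ slices of $R$ with slopes $\tau_{j+2},\ldots,\tau_{j+2}-h+1$, closing each with a step. Their indices run from $n+4-a_{j+2}\geq2$ to $n+3+h-a_{j+2}\leq n+n'-3$, so each has at least two couples. Properties (a) and (b) hold, however many stars are used.

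We must check that $\rho$ stars fit. Consider the pairs
\[
\{I=x_ix_{p+1}x_k,\ x_{i+1}x_px_k\},
\]
where $\{x_p,x_{p+1}\}$ is a pencil block, $20\leq i<p-1$, and $p+1<k\leq r-21$. There are $N/2-O(r^2)$ of them. The slope of $I$ is at most the threshold before the first pencil block, and exceeds the threshold after the last. So it crosses the threshold in some pencil block $j$.

If the slope of $I$ at junction $j$ exceeds $\tau_{j+2}$, then the pair is a couple in the first part of that block, unless $i+1=j$. This exception accounts for $O(r^2)$ pairs in all. Otherwise, $I$ involves $x_j$ or $x_{j+1}$. In the original normalization,
\[
h-3j-5\leq\tau_{j+2}\leq2h-3j-5 .
\]
If $i\in\{j,j+1\}$, then the slope of $I$ at junction $j+2$ is at most $h-3j-7$. If $k\in\{j,j+1\}$, then its slope at junction $j$ is at least $2h-3j+4$. Both are impossible, so $p=j$, and the pair is a couple in one of the $h$ slices.

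Each of the $O(r)$ applications of Lemma~\ref{lem:comb} loses at most $r$ couples, and each of the $O(r^2)$ slices loses two. Hence any number of stars up to $N/2-O(r^2)$ fits. For large $C$, this includes $\rho$.

\emph{Pencil blocks for $s>r-5$.} Here $h=n+n'-4$, and the thresholds are $h+n+3$ and $h+n-1$. Let $B_j=\max\{0,nn'-C_2r\}$, for a large constant $C_2$. By \eqref{eq:chi} and \eqref{eq:sum}, for large $C$ we can choose nonnegative integers $G_j$ and $\varrho_j$ with
\[
(r-1)G_j+\varrho_j\leq B_j,\qquad\textstyle\sum G_j=s-h,\qquad\sum\varrho_j=\rho .
\]
Fix $j$ and write $G=G_j$. Then $G\leq\min\{n,n'\}-7$ and $2G+14\leq\max\{n,n'\}$. With $P=\{x,x'\}$ as before, the block has three parts.

The first part is $\cA_1=YP^2$, along $x^{n-1}(x')^{n-1}$. Its slopes are distinct after $x^{n-1}$.

The second part $\cA_2$ is taken from $R_1,\ldots,R_{h-2}$. Take one monomial from $R_1$, close $R_2$ and $R_3$ by steps, and close $R_4$ by a drop. Then sweep $Z$ by $G$, treat the intermediate slices with stars and drops, and finally sweep $Y$ by $G$. In the sweep of the larger of $Y$ and $Z$, make exactly $G$ of the closings steps, as Lemma~\ref{lem:sweep} allows. All other closings are drops. There is room for these moves, since there are initially $n-1$ vacant positions below $x'$ and $n'-3$ above $x$.

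The slices up to the end of the first sweep, together with those from the start of the second, contain at most $2G(r-1)+O(r)$ monomials. If $B_j>0$ and $C_2$ is large, the sweeps are therefore disjoint, and the intermediate slices accept $\varrho_j$ stars. If $B_j=0$, then $G=\varrho_j=0$, and the sweeps are disjoint because $n,n'\geq20$. Counting $R_1$ as a drop, there are $h-2-2G$ closings, of which $G+2$ are steps. So $|\cA_2|$ is twice the number of its letters, plus $h-4-3G$.

The third part is $\cA_3=P^2\{z_1,\ldots,z_{n'-4}\}$, along $x^{n'-5}(x')^{n'-5}$. Again its slopes are distinct halfway through the word.

Apart from the common advance by $G$, the pencil moves $(n-1)+2+(n'-5)=h$ steps. With that advance subtracted, the slopes satisfy the following bounds.
\[
\begin{array}{c|ccc}
\text{position of }x'&\cA_1&\cA_2&\cA_3\\ \hline
0&\leq h+n+3&\leq h+n&\leq1\\
n-1&\geq h+2n&\leq h+2n-1&\leq2n-1\\
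n+1&&\geq2n+4&\leq2n+3\\
h&\geq3h+2&\geq h+n+3&\geq h+n
\end{array}
\]
The middle rows let us join the three parts by Lemma~\ref{lem:bridge}, and the outer rows give (a). Finally, $\cA_1$ and $\cA_3$ together have $3h$ monomials and use $2h-4$ letters. So the size of the block is twice its number of letters, plus $4-3G$, which is (b). This completes the proof of Theorem~\ref{thm:cubics}.\qed

\begin{thebibliography}{LOTZ21}

\bibitem[CDPR12]{CDPR}
F.~Cools, J.~Draisma, S.~Payne, and E.~Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. \textbf{230} (2012), 759--776.

\bibitem[CJP15]{CJP}
D.~Cartwright, D.~Jensen, and S.~Payne, \emph{Lifting divisors on a generic chain of loops}, Canad. Math. Bull. \textbf{58} (2015), 250--262.

\bibitem[FJP20]{FJP}
G.~Farkas, D.~Jensen, and S.~Payne, \emph{The Kodaira dimensions of $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$}, arXiv:2005.00622.

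\bibitem[Hir85]{Hir}
A.~Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem[JP16]{JP16}
D.~Jensen and S.~Payne, \emph{Tropical independence II: The maximal rank conjecture for quadrics}, Algebra Number Theory \textbf{10} (2016), 1601--1640.

\bibitem[JP17]{JP17}
D.~Jensen and S.~Payne, \emph{Combinatorial and inductive methods for the tropical maximal rank conjecture}, J. Combin. Theory Ser. A \textbf{152} (2017), 138--158.

\bibitem[Lar17]{Lar}
E.~Larson, \emph{The maximal rank conjecture}, arXiv:1711.04906.

\bibitem[LOTZ21]{LOTZ}
F.~Liu, B.~Osserman, M.~Teixidor i Bigas, and N.~Zhang, \emph{Limit linear series and ranks of multiplication maps}, Trans. Amer. Math. Soc. \textbf{374} (2021), 367--405.

\end{thebibliography}

\end{document}
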